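\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\wB}{\widetilde B}
\newcommand{\aco}{\operatorname{aco}}
\newcommand{\ls}{\precsim}
\newcommand{\gs}{\succsim}

\begin{document}

\title[Besov spaces with arbitrary directional smoothness]{Optimal embeddings of Besov spaces involving arbitrary directional smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Anisotropic Besov spaces, generalized smoothness, optimal embeddings, P\'olya--Szeg\H o principle, Ul'yanov's problem}
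\subjclass[2020]{46E35, 46E30, 26D10, 52A20}

\begin{abstract}
We show that every function $f$ on $\R^n$ with $f^*(+\infty)=0$ can be replaced by a smooth function $F$, built from ellipsoidal bumps, such that $F^*\ge f^*$ and the moduli of smoothness of $F$ are dominated by those of $f$. One function $F$ serves all orders up to a given one, all directions, all step lengths and all rearrangement-invariant norms. Every embedding of a class defined by such moduli into a rearrangement-invariant space is therefore decided on these explicit functions. We deduce an exact rearrangement estimate which answers the anisotropic form of Ul'yanov's problem with arbitrary majorants, orders and exponents. As applications, we find the optimal target of Besov spaces with a different slowly varying smoothness in each variable, and we settle the case left open by Kolyada in his limiting embedding of anisotropic Besov spaces.
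\end{abstract}

\maketitle

\section{Introduction}

A basic task in the theory of Besov spaces with generalized smoothness is to determine how large a function can be when its moduli of smoothness are known. The question goes back to Ul'yanov \cite{Ul68}. In its modern form it asks for the smallest rearrangement-invariant (r.i.) space containing a given smoothness class (see, e.g., \cite{Net87a}, \cite{Net87b}, \cite{Kol88}, \cite{GK03}).

The answer is most delicate at the ends of the smoothness scale. For the spaces $B^{0,b}_{p,r}$ with slowly varying smoothness $b$, sharp Lorentz--Karamata targets were found in \cite{CGO11}. Neves and Opic improved them as follows, and showed that their target is the best one in a scale of spaces of the same form.

\begin{theorem}[{\cite[Theorem 3.1 with $q=r$]{NO20}}]\label{T:NO}
Let $1<p<\infty$, $1\le r<\infty$, and let $b$ be slowly varying with
\begin{equation}\label{eq:b}
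\|t^{-1/r}b(t)\|_{r;(0,1)}=\infty,\qquad \|t^{-1/r}b(t)\|_{r;(1,\infty)}<\infty .
\end{equation}
Then $B^{0,b}_{p,r}(\R^n)\hookrightarrow Z_{p,r,n,b}(\R^n)$, where
$\|f\|_{Z_{p,r,n,b}}=\big\|t^{-1/r}b(t^{1/n})\|f^*\|_{p;(0,t)}\big\|_{r;(0,\infty)}$.
\end{theorem}

When the smoothness depends on the direction, extremal functions are not radial, and their shape must be found together with their size. Kolyada \cite{Kol86} characterized the embedding into $L_q$ of classes with given majorants of the first-order partial $L_p$-moduli. Netrusov described the r.i.\ hulls of the classes $H^{\omega,k}_p$, $1<p<\infty$, in \cite{Net87b}, and of Besov spaces over an r.i.\ space, under a regularity condition on the smoothness, in \cite{Net87a}. Gol'dman and Enriquez \cite{GE05} treated anisotropic Calder\'on spaces. P\'erez L\'azaro \cite{PL08} allowed a different exponent in each variable, for power-type smoothness. The result closest to ours is the following (see Section~2 for the notation).

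\begin{theorem}[{\cite[Theorem 1.1]{Kol23}}]\label{T:Kol}
Let $1\le p<\infty$ and $f\in L_p(\R^n)$. There are positive functions $u_1,\dots,u_n$ with $u_1(t)\cdots u_n(t)\le t$ such that, for all $j$ and $\tau>0$,
\[
\int_{\{u_j(t)\ge\tau\}}\big(f^*(t)-f^*(2t)\big)^p\Big(\frac{\tau}{u_j(t)}\Big)^p\,dt\le c_{p,n}\,\omega_1(f;\tau e_j)_p^p .
\]
\end{theorem}

As far as we know, the available exact descriptions concern the coordinate directions, and either one basic norm or power-type smoothness.

Our aim is to remove these restrictions together. Theorem \ref{T:main} is a P\'olya--Szeg\H o principle, up to a constant, for differences of any order. It replaces $f$ by an explicit function which is at least as large and at least as smooth, simultaneously in all directions and all r.i.\ norms. No condition on Boyd indices is needed, so $L_1$, $L_\infty$ and the spaces close to them are included. For the Lebesgue scale, Theorem \ref{T:seq} turns this into an estimate of the type of Theorem \ref{T:Kol} which holds for all directions, orders and exponents at once, and which can be reversed. Corollary \ref{C:red} is the resulting criterion for embeddings.

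We give two applications with closed-form answers. Theorem \ref{T:sv} shows that $L_p\cap Z_{p,r,n,b}$ is the optimal target of $B^{0,b}_{p,r}$ among all r.i.\ spaces, also for $p=1$, and allows a different $b$ in each variable. Theorem \ref{T:lim} settles the case left open after \cite[Theorem 1.2]{Kol23}.

For first-order derivatives, replacing a function by one with convex level sets adapted to the anisotropy is a known idea; see the use of Klimov's symmetrization in \cite{Ci00}, and \cite{LYZ06}. Those methods rest on truncation and the coarea formula, which do not respect higher-order differences. The higher-order affine inequalities of \cite{BG25} use one linear change of variables, whereas here the shape must change from one level of $f$ to another. We grow convex bodies step by step, in directions in which $f$ varies little, and then choose a probability distribution on the resulting shapes by a separation argument.

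Section 2 fixes the notation and Section 3 states the results. Section 4 contains five lemmas. The main theorem is proved in Section 5, its discrete form in Section 6, and the applications in Section 7.

\section{Notation, definitions and basic properties}

We fix $n,K\in\mathbb N$ and put $N:=2(n+1)K$. Unless stated otherwise, constants, including those in $\ls$, $\gs$ and $\approx$, depend only on $n$ and $K$.

Let $S_0$ be the set of measurable, real or complex, a.e.\ finite $f$ on $\R^n$ with $\mu(\tau):=|\{|f|>\tau\}|<\infty$ for all $\tau>0$. We write $f^*$ for the non-increasing rearrangement and $f^{**}(t)=t^{-1}\int_0^tf^*$. An \emph{r.i.\ space} $X$ is an r.i.\ Banach function space on $\R^n$, and $\overline X$ is its representation on $(0,\infty)$; see \cite{BS88}. A positive measurable $b$ is \emph{slowly varying} if, for each $\varepsilon>0$, the function $t^{\varepsilon}b(t)$ is equivalent to a non-decreasing function and $t^{-\varepsilon}b(t)$ to a non-increasing one.

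Put $\Delta_hv=v(\cdot+h)-v$, and let $\Delta_h^0$ be the identity. For a functional $\cN$, the \emph{directional modulus of smoothness} is
\[
\omega_k(v;h)_{\cN}:=\sup_{0\le s\le1}\cN(\Delta_{sh}^kv),\qquad h\in\R^n .
\]
The subscripts $X$ and $p$ refer to the norms of $X$ and $L_p$. For the function $f$ under consideration we put
\[
\Omega_k(h,t):=\int_0^{K+1}(\Delta^k_{sh}f)^{**}(t)\,ds,\qquad 0\le k\le K .
\]
This is non-increasing in $t$, while $t\Omega_k(h,t)$ is non-decreasing. The Hardy--Littlewood--P\'olya principle, Minkowski's inequality and Lemma \ref{L:diff}\,(i) below give
\begin{equation}\label{eq:HLP}
v^{**}\ls\Omega_k(h,\cdot)\quad\Longrightarrow\quad\|v^*\|_{\overline X}\ls\omega_k(f;h)_X\quad\text{for every r.i.\ space }X .
\end{equation}

A \emph{body} is a compact convex set, symmetric about $0$, with non-empty interior. All ellipsoids are centred at $0$, and $\aco S$ is the convex hull of $S\cup(-S)\cup\{0\}$. For a body $B$ with gauge $\|\cdot\|_B$ we put
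\[
[h]_B:=\min\{1,\|h\|_B\},\qquad [h]_B^0:=1,\qquad \lambda(h,B):=\lceil 3/\|h\|_B\rceil\quad(h\ne0).
\]
Thus $\lambda=\lambda(h,B)$ satisfies $\lambda\approx1/[h]_B$, $\lambda h\notin2B$ and $(\lambda-1)h\in3B$.

We use three facts from convexity (cf.\ \cite{Sch14}). By John's theorem, $B\subset E\subset\sqrt n\,B$ for some ellipsoid $E$. Next, let $\sigma_B(h)$ be $|h|$ times the $(n-1)$-measure of the projection of $B$ on $h^\perp$. Then $\sigma_B$ is a norm, it increases with $B$, and $\sigma_B(h)\approx|B|\,\|h\|_B$. Finally,
\begin{equation}\label{eq:grow}
|\aco(B\cup\{w\})|\ge q_0|B|\quad\text{if }w\notin2B,\qquad q_0:=1+4^{-n},
\end{equation}
because $\frac34w+\frac14B$ does not meet $B$.

We also need the seminorms
\[
\cA_B(v):=\sup_{x\in\R^n}\frac1{|B|}\int_{x+B}|v|,
\]
and write $\omega_k(v;h)_B$ for the corresponding moduli. Clearly $\cA_B(v)\le v^{**}(|B|)$. By Fubini's theorem, $\int_{x+B'}|v|\le|B'+B|\,\cA_B(v)$. Hence
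\begin{equation}\label{eq:mono}
\cA_{B'}(v)\le(1+c)^n\cA_B(v)\quad\text{if }B\subset cB'.
\end{equation}

Fix a smooth $\varphi$ on $[0,\infty)$ with $\chi_{[0,1]}\le\varphi\le\chi_{[0,2]}$. For an ellipsoid $E$ let $\varphi_E(x):=\varphi(\|x\|_E)$. Then
\begin{equation}\label{eq:bump}
|\Delta_h^k\varphi_E|\ls[h]_E^k,\qquad|\{\Delta_h^k\varphi_E\ne0\}|\ls|E|,\qquad0\le k\le K .
\end{equation}

\begin{definition}
A \emph{stack} is a finite sum $\sum_Ea_E\varphi_E$ with $a_E\ge0$. A \emph{model function} is a sum $F=\sum_iT_i(\cdot-z_i)$, where the $T_i=\sum_{E\in\cE_i}a_{i,E}\varphi_E$ are stacks and the supports of the summands are disjoint and form a locally finite family. We put
\[
D_k(h,t):=\frac1t\sum_i\sum_{|E|\le t}a_{i,E}\,|E|\,[h]_E^k+\sup_i\sum_{|E|>t}a_{i,E}\,[h]_E^k .
\]
\end{definition}

At each point, $\Delta_h^kF$ involves at most $k+1$ stacks. Estimating the bumps with $|E|\le t$ in $L_1$ and the others in $L_\infty$, we get from \eqref{eq:bump} that
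\begin{equation}\label{eq:model}
(\Delta^k_{sh}F)^{**}(t)\ls D_k(h,t),\qquad0\le s\le1 .
\end{equation}

\section{Main Results}

\begin{theorem}\label{T:main}
There is $C=C(n,K)$ with the following property. For every $f\in S_0$ there is a model function $F$ such that $f^*\le F^*$ and
\begin{equation}\label{eq:main}
\omega_k(F;h)_X\le C\,\omega_k(f;h)_X
\end{equation}
for all $0\le k\le K$, all $h\in\R^n$ and all r.i.\ spaces $X$. More precisely, $F$ can be chosen so that
\begin{equation}\label{eq:D}
D_k(h,t)\le C\,\Omega_k(h,t)\quad\text{for all }0\le k\le K,\ h\in\R^n,\ t>0,
\end{equation}
and so that, for each $t>0$ with $f^*(t)>0$, some stack satisfies
\begin{equation}\label{eq:top}
\sum_{E\in\cE_i}a_{i,E}\ge f^*(t),\qquad\Big|\bigcap_{E\in\cE_i}E\Big|>t .
\end{equation}
\end{theorem}

\begin{remark}
(i) Suppose that a norm is a monotone, positively homogeneous function of any collection of the quantities $\omega_k(f;h)_X$, $0\le k\le K$. By Theorem \ref{T:main}, it dominates an r.i.\ norm on $S_0$ if and only if it does so on model functions.

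(ii) Replacing $h$ by $\varepsilon h$ and letting $\varepsilon\to0$ gives $\|\partial_h^kF\|_X\le C\|\partial_h^kf\|_X$. So Sobolev conditions on pure derivatives may be combined with Besov conditions. We make no claim about mixed differences or about the best value of $C$.
\end{remark}

In the Lebesgue scale one ellipsoid of each dyadic volume suffices. By a \emph{profile} we mean a sequence $(a_m,E_m)_{m\in\Z}$ of numbers $a_m\ge0$ and ellipsoids with $|E_m|=2^m$. It is \emph{finite} if only finitely many $a_m$ are non-zero. Put
\[
S_{k,p}(h):=\Big(\sum_ma_m^p\,2^m\,[h]_{E_m}^{kp}\Big)^{1/p}.
\]

\begin{theorem}\label{T:seq}
{\rm(i)} For every $f\in S_0$ there is a profile such that
\[
f^*\le\sum_ma_m\chi_{(0,2^m)}\quad\text{and}\quad S_{k,p}(h)\le C(n,K)\,\omega_k(f;h)_p
\]
for all $0\le k\le K$, $h\in\R^n$ and $1\le p<\infty$.

{\rm(ii)} Let $1\le p_0<\infty$. For every finite profile there is a model function $F$ such that
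\[
F^*\ge\sum_ma_m\chi_{(0,2^m)}\quad\text{and}\quad\omega_k(F;h)_p\le C(n,K,p_0)\,S_{k,p}(h)
\]
for all $0\le k\le K$, $h\in\R^n$ and $1\le p\le p_0$.

{\rm(iii)} If only the vectors $h=\tau e_j$, $\tau>0$, are considered, both statements remain true with $[\tau e_j]_{E_m}$ replaced by $\min\{1,\tau/\delta_{m,j}\}$, where $\delta_{m,j}>0$ and $\delta_{m,1}\cdots\delta_{m,n}=2^m$.
\end{theorem}

\begin{corollary}\label{C:red}
Let $\Phi$ be a monotone, positively homogeneous functional, with values in $[0,\infty]$, on $[0,\infty]$-valued families indexed by $0\le k\le K$, $h\in\R^n$, $1\le p\le p_0$. Let $Y$ be an r.i.\ space. Then
\[
\|f\|_Y\le c_1\,\Phi\big((\omega_k(f;h)_p)_{k,h,p}\big)\quad\text{for all }f\in S_0
\]
holds with some $c_1$ if and only if
\[
\Big\|\sum_ma_m\chi_{(0,2^m)}\Big\|_{\overline Y}\le c_2\,\Phi\big((S_{k,p}(h))_{k,h,p}\big)\quad\text{for all finite profiles}
\]
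holds with some $c_2$. The best constants are equivalent, with factors depending only on $n,K,p_0$.
\end{corollary}

\begin{remark}
(i) Let $1\le p_j<\infty$, $k_j\in\mathbb N$, and let $\phi_1,\dots,\phi_n$ be arbitrary positive functions. The Ul'yanov class
\[
\big\{f:\ \|f\|_{p_j}\le1\text{ and }\omega_{k_j}(f;\tau e_j)_{p_j}\le\phi_j(\tau)\text{ for all }j,\tau\big\}
\]
is bounded in $Y$ if and only if the functions $\sum_ma_m\chi_{(0,2^m)}$ are bounded in $\overline Y$ under the conditions
\[
\prod_j\delta_{m,j}=2^m,\qquad\sum_ma_m^{p_j}2^m\le1,\qquad\sum_ma_m^{p_j}2^m\min\Big\{1,\frac\tau{\delta_{m,j}}\Big\}^{k_jp_j}\le\phi_j(\tau)^{p_j}.
\]

(ii) For a functional $\big(\sum_k\int\omega_k(f;h)_p^p\,d\nu_k(h)\big)^{1/p}$ with arbitrary measures $\nu_k$, each $E_m$ can be optimized separately. The criterion is then the Hardy-type inequality
\[
\Big\|\sum_ma_m\chi_{(0,2^m)}\Big\|_{\overline Y}\le c\Big(\sum_ma_m^p\,2^m\inf_{|E|=2^m}\sum_k\int[h]_E^{kp}\,d\nu_k(h)\Big)^{1/p}.
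\]
\end{remark}

\begin{theorem}\label{T:sv}
Let $1\le p,r<\infty$, and let $b_1,\dots,b_n$ be slowly varying and satisfy \eqref{eq:b}. Let $\delta_j$ be the inverse of $\tau\mapsto\|s^{-1/r}b_j(s)\|_{r;(\tau,\infty)}$ and $t(y):=\delta_1(y)\cdots\delta_n(y)$. Define spaces $\mathbf B$ and $Z$ by
\begin{align*}
\|f\|_{\mathbf B}&:=\|f\|_p+\sum_j\|\tau^{-1/r}b_j(\tau)\,\omega_1(f;\tau e_j)_p\|_{r;(0,\infty)},\\
\|f\|_Z&:=\|f\|_p+\Big(\int_0^\infty\|f^*\|^r_{p;(0,t(y))}\,y^{r-1}dy\Big)^{1/r}.
\end{align*}
Then $\mathbf B\hookrightarrow Z$, and every $g\in Z$ satisfies $g^*\le F^*$ for some $F$ with $\|F\|_{\mathbf B}\le c\|g\|_Z$, where $c$ is independent of $g$. Thus $Z$ is the optimal r.i.\ target of $\mathbf B$. If all $b_j$ equal $b$, then $\mathbf B=B^{0,b}_{p,r}$ and $Z=L_p\cap Z_{p,r,n,b}$.
\end{theorem}

\begin{theorem}\label{T:lim}
Let $1\le p<\infty$, $1\le r_j\le\infty$ and $0<\eta\le s_1\le\dots\le s_n<1$. Put $s_0:=0$ and
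\[
\frac1s=\frac1n\sum_j\frac1{s_j},\qquad\alpha_j=\frac s{ns_j},\qquad\frac1r=\sum_j\frac{\alpha_j}{r_j},\qquad\frac1q=\frac1p-\frac sn .
\]
Assume that $1/q\ge\eta$. The best constant $A$ in the inequality
\begin{equation}\label{eq:lim}
\|t^{\frac1q-\frac1r}f^*(t)\|_{r;(0,\infty)}\le A\prod_{j=1}^n\Big[(1-s_j)^{\frac1{r_j}}\big\|\tau^{-s_j-\frac1{r_j}}\omega_1(f;\tau e_j)_p\big\|_{r_j;(0,\infty)}\Big]^{\alpha_j}
\end{equation}
for $f\in L_p$ satisfies, with constants depending only on $n,p,\eta$,
\[
A\approx\prod_{i=1}^n\Big(\frac{1-s_{i-1}}{1-s_i}\Big)^{\max\{\Gamma_i,0\}},\qquad\Gamma_i:=\sum_{j\ge i}\alpha_j\Big(\frac1{r_j}-\frac1p\Big).
\]
\end{theorem}

\begin{remark}
Kolyada \cite[Theorem 1.2]{Kol23} proved that $A$ stays bounded when all $r_j\ge p$, and left open the case where some $r_j<p$. By Theorem \ref{T:lim}, $A$ stays bounded under the weaker condition that all $\Gamma_i\le0$, and its exact order is known in every case. For the isotropic problem see \cite{KL05}.
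\end{remark}

\section{Auxiliary assertions}

The first lemma collects standard properties of differences (cf.\ \cite[Chap.~5]{BS88}). It is applied only to functionals for which $s\mapsto\cN(\Delta^k_{sw}v)$ is lower semicontinuous, so the set in (iii) is measurable.

\begin{lemma}\label{L:diff}
Let $\cN\ge0$ be even, subadditive and translation invariant, with $\cN(0)=0$. Let $1\le k\le K$.

{\rm(i)} $\omega_l(v;w)_\cN\le2^{l-k}\omega_k(v;w)_\cN$ for $l\ge k$, and $\omega_k(v;\pm\lambda w)_\cN\le\lambda^k\omega_k(v;w)_\cN$ for $\lambda\in\mathbb N$.

{\rm(ii)} If $y\in\aco S$, then $\omega_N(v;y)_\cN\ls\sup_{w\in S}\omega_K(v;w)_\cN$.

{\rm(iii)} If $\omega_k(v;w)_\cN>a$, then $\cN(\Delta^k_{sw}v)>2^{-k-1}a$ for a set of $s\in(0,K+1)$ of measure at least $1/(2K)$.
\end{lemma}

\begin{proof}
For (i), write $\Delta_w^l$ and $\Delta^k_{\pm\lambda w}$ as signed sums of translates of $\Delta_w^k$. For (ii), Carath\'eodory's theorem gives $y=\sum_{j=0}^n\theta_jw_j$ with $|\theta_j|\le1$ and $w_j\in S$. So $\Delta_{sy}$ is a sum of translates of the $\Delta_{s\theta_jw_j}$. Each term of its $N$-th power contains one of these factors at least $K$ times. For (iii), take $\sigma\in[0,1]$ with $\cN(\Delta^k_{\sigma w}v)>a$ and use the identity
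\[
\Delta^k_{\sigma w}v=\sum_{j=1}^k(-1)^j\binom kj\big[\Delta^k_{jsw}v(\cdot+j\sigma w)-\Delta^k_{(\sigma+js)w}v\big].
\]
For every $s\in(0,1)$, one of the $2k$ numbers $js$, $\sigma+js$ lies in the set in question.
\end{proof}

In particular, (iii) gives
\begin{equation}\label{eq:supOm}
\sup_{0\le s\le1}(\Delta^k_{sh}f)^{**}(t)\ls\Omega_k(h,t).
\end{equation}

The next lemma estimates the change of $\cA_B(v)$ when $B$ is enlarged by one vector at a time. Its constant does not depend on the number of vectors. For a finite list $\mathbf w=(w_1,\dots,w_m)$ put $P_{\mathbf w}(\xi):=\sum_l\langle w_l,\xi\rangle^N$, and let $Z_{\mathbf w}$ be the compact convex set with support function $P_{\mathbf w}^{1/N}$. It contains each $w_l$ and increases with the list.

\begin{lemma}\label{L:trans}
Let $Q_0$ be a body and $Q_j:=Q_0+Z_{(w_1,\dots,w_j)}$. For bounded measurable $v$ and $0\le l\le j$,
\[
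\cA_{Q_l}(v)\ls\cA_{Q_j}(v)+\sum_{m=l+1}^j\omega_N(v;w_m)_{Q_{m-1}} .
\]
\end{lemma}

\begin{proof}
Let $\kappa_{\mathbf w}$ be the finite signed measure with Fourier transform $e^{-P_{\mathbf w}}$. We first show that, for every body $B$,
\begin{equation}\label{eq:k1}
\cA_B(\kappa_{\mathbf w}*v)\ls\cA_{B+Z_{\mathbf w}}(v).
\end{equation}
Let $Z=Z_{\mathbf w}$ have dimension $d$; the case $d=0$ is trivial. After a linear change of variables, $Z\subset\R^d$ lies between the balls of radii $1$ and $\sqrt d$. Then $|\xi|^N\le P_{\mathbf w}(\xi)\le d^{N/2}|\xi|^N$ on $\R^d$. So the coefficients of the form $P_{\mathbf w}$ are bounded, and $e^{-P_{\mathbf w}}$ lies in a fixed bounded subset of the Schwartz space. Hence $|\kappa_{\mathbf w}|$ is dominated by a combination, of bounded total mass, of uniform distributions on translates of $Z$.

Now consider the convolution of the uniform distributions on $B$ and $Z$. By the Brunn--Minkowski inequality, the $d$-th root of its density is concave on its support $B+Z$. The density is therefore at least $2^{-d}$ times its supremum on a translate of $\frac12(B+Z)$, and so it is at most $2^{d+n}/|B+Z|$. This proves \eqref{eq:k1}.

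Next, for a single vector $w$ we have the Jackson-type estimate
\begin{equation}\label{eq:k2}
\cA_B(v-\kappa_{(w)}*v)\ls\omega_N(v;w)_B .
\end{equation}
Indeed, $\kappa_{(w)}*v=\int v(\cdot-sw)\psi(s)\,ds$, where $\psi$ is a fixed Schwartz function with integral $1$ and vanishing moments of orders $1,\dots,N-1$. The Steklov mean
\[
v_1:=v-\int_{[0,1]^N}\Delta^N_{(s_1+\dots+s_N)w/N}v\,ds
\]
satisfies $\cA_B(v-v_1)+\cA_B(\partial_w^Nv_1)\ls\omega_N(v;w)_B$. Taylor's formula for $v_1$ then gives \eqref{eq:k2}.

Finally,
\[
v=\kappa_{(w_{l+1},\dots,w_j)}*v+\sum_{m=l+1}^j\kappa_{(w_{l+1},\dots,w_{m-1})}*(v-\kappa_{(w_m)}*v),
\]
and $Q_m\subset Q_l+Z_{(w_{l+1},\dots,w_m)}$. Apply \eqref{eq:k1}, \eqref{eq:mono} and \eqref{eq:k2}.
\end{proof}

The following two lemmas are proved by induction on the dimension $d$. In both, the case $d=0$ is trivial, and constants may depend on $d$.

\begin{lemma}\label{L:sel}
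Let $\Pi_1\subset\dots\subset\Pi_m$ be symmetric polytopes in a $d$-dimensional space. Suppose that an integer label $\ell(w,j)\le j$ is given for each $j$ and each non-zero vertex $w$ of $\Pi_j$. Then there is a set $\mathcal Q$ of such pairs $(w,j)$ for which the intervals $[\ell(w,j),j]$ have overlap at most $C_d$, and
\[
\Pi_l\subset C_d\aco\{w:\ (w,j)\in\mathcal Q,\ \ell(w,j)\le l\},\qquad1\le l\le m .
\]
\end{lemma}

\begin{proof}
Shifting the indices, we may assume $\Pi_1\ne\{0\}$. Let $\ell_j:=\min_w\ell(w,j)$. Put $j_0:=0$ and
\[
j_\nu:=\max\{j:\ \ell_j\le j_{\nu-1}+1\}>j_{\nu-1},
\]
until $m$ is reached. Choose a vertex $w_\nu$ of $\Pi_{j_\nu}$ with label $\ell_{j_\nu}$. Project the polytopes $\Pi_j$, $j_{\nu-1}<j\le j_\nu$, along $w_\nu$. Each non-zero vertex of a projection is the image of a vertex; choose one and take over its label. Let $\mathcal Q_\nu$ consist of $(w_\nu,j_\nu)$ and the lifts of the pairs given by the induction hypothesis, and let $\mathcal Q:=\bigcup\mathcal Q_\nu$.

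For $\nu\ge2$, the maximality of $j_{\nu-1}$ shows that the intervals from $\mathcal Q_\nu$ lie in $(j_{\nu-2},j_\nu]$. Those from $\mathcal Q_1$ lie in $(-\infty,j_1]$. So the overlap is at most $2(C_{d-1}+1)$.

Let $y\in\Pi_l$, $j_{\nu-1}<l\le j_\nu$. By induction, $y=\sum\theta_ww+\theta w_\nu$, where $\sum|\theta_w|\le C_{d-1}$ and all these vectors come from $\mathcal Q_\nu$ and have labels at most $l$. Thus $\theta w_\nu\in(1+C_{d-1})\Pi_{j_\nu}$. As $w_\nu$ is a vertex, $|\theta|\le1+C_{d-1}$.
\end{proof}

We shall twice use a familiar thinning device (cf.\ \cite{PL08}). Let $(x_j)$ be a finite non-negative sequence and $\beta>1$. Call $j$ \emph{$\beta$-regular} if $x_l\le\beta^{j-l}x_j$ for all $l<j$. Every $j$ has a regular $j'\le j$ with $x_j\le\beta^{j'-j}x_{j'}$: take the one maximizing $\beta^{j'}x_{j'}$. Hence
\begin{equation}\label{eq:thin}
\sum_{j\ \text{regular}}x_j\ge(1-1/\beta)\sum_jx_j .
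\end{equation}

\begin{lemma}\label{L:reg}
Let $p_1\le\dots\le p_M$ be norms on a $d$-dimensional space. There is $R\subset\{1,\dots,M\}$ with $\#R\ge2^{-d}M$ such that, for all vectors $h$, all $1\le k\le K$ and all $1\le a\le b\le M$,
\[
\sum_{j\in R\cap[a,b]}p_j(h)^k\ls\max_{a\le j\le b}(b-j+1)\,p_j(h)^k=:\Xi .
\]
\end{lemma}

\begin{proof}
Split the indices into consecutive blocks $I_\nu$ with first elements $j_\nu$, where $j_{\nu+1}$ is the first $j$ with $p_j\ge4p_{j_\nu}$ everywhere. Keep the blocks that are $2$-regular for the sequence $(\#I_\nu)$. By \eqref{eq:thin}, they contain at least half of the indices.

For a kept block $I_\nu$ there is a vector $e$ with $p_{j_\nu}(e)=1$ and $p_j(e)<4$ on $I_\nu$. Take a linear functional $\xi$ with $\xi(e)=1$ and $|\xi|\le p_{j_\nu}$. Then
\[
p_j(h)\approx|\xi(h)|+p_j(h-\xi(h)e),\qquad j\in I_\nu .
\]
The induction hypothesis on $\ker\xi$ gives $R_\nu\subset I_\nu$, and the sum over $R_\nu\cap[a,b]$ is $\ls\Xi$. Let $R$ be the union of the $R_\nu$.

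This handles the last two kept blocks meeting $[a,b]$. If there are more, the second last, say $I_\nu$, lies inside $[a,b]$. All earlier blocks then contribute at most
\[
\sum_{\nu'<\nu}2^{\nu-\nu'}\,\#I_\nu\cdot4^{\nu'+1-\nu}\,p_{j_\nu}(h)^k\le4\,\#I_\nu\,p_{j_\nu}(h)^k\le4\Xi .\qedhere
\]
\end{proof}

The last lemma is an almost orthogonality estimate, proved by the second moment method. It allows us to add lower bounds for differences obtained at different scales.

\begin{lemma}\label{L:sum}
Let $1\le k\le K$, $y\in\R^n$ and $t>0$. For $j=1,\dots,J$ let $a_j>0$, $\lambda_j\in\mathbb N$ and $0<V_j\le t$, with $V_{j+1}\ge q_0V_j$. Let the functions $\psi_j,\gamma_j$ satisfy
\begin{equation}\label{eq:s0}
0\le\psi_j\le1,\quad\int\psi_j\le V_j,\quad0\le\gamma_j\le|\Delta^k_{\lambda_jy}f|,\quad\int\psi_j\gamma_j\approx a_jV_j .
\end{equation}
Assume that one of the following conditions holds for all $l<j$, where $\rho:=V_j/V_l$:

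{\rm(a)} $k\ge2$, $a_j\ls\rho^{1/8}a_l$ and $\sup_z\int\psi_l\,\gamma_j(\cdot+z)\ls\rho^{1/8}a_jV_l$;

{\rm(b)} $a_j\ls2^{l-j}a_l$ and $\gamma_j\ls a_j$.

\noindent Then $\sum_ja_jV_j\lambda_j^{-k}\ls t\,(\Delta_y^kf)^{**}(t)$.
\end{lemma}

\begin{proof}
Let $g:=|\Delta^k_yf|$ and $A_jv:=\lambda_j^{-1}\sum_{|m|\le k\lambda_j}v(\cdot+my)$. The operators $A_j$ are self-adjoint and uniformly bounded on $L_1$ and $L_\infty$. Expanding $\Delta^k_{\lambda_jy}$ in translates of $\Delta^k_y$ gives $\gamma_j\le\lambda_j^kA_jg$. With $0/0:=0$, put
\[
\eta_j:=\frac{\psi_j\gamma_j}{\lambda_j^kA_jg}\le\psi_j,\qquad\theta_j:=A_j\eta_j,\qquad M_j:=\int g\theta_j=\lambda_j^{-k}\int\psi_j\gamma_j .
\]
Then $\theta_j\ls1$, $\int\theta_j\ls V_j$ and $M_j\approx a_jV_j\lambda_j^{-k}$.

Let $l<j$. For $|m|\le k\lambda_j$ we have $\theta_l(\cdot+my)\le\lambda_l^{-1}\sum_{|m'|\le k(\lambda_l+\lambda_j)}\psi_l(\cdot+m'y)$. Therefore
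\begin{equation}\label{eq:cross}
\int g\theta_l\theta_j=\int\eta_jA_j(g\theta_l)\ls\Big(1+\frac{\lambda_j}{\lambda_l}\Big)\lambda_j^{-k}\sup_z\int\psi_l\,\gamma_j(\cdot+z).
\end{equation}
Assume (a). If $\lambda_j/\lambda_l\le\rho^{3/4}$, then \eqref{eq:cross} is $\ls\rho^{-1/8}M_j$. Otherwise, since $k\ge2$,
\[
\int g\theta_l\theta_j\ls M_j\ls\rho^{1/8+1-3/2}M_l\le\rho^{-1/8}M_l .
\]
For $k\ge2$, condition (b) implies (a). For $k=1$, it bounds \eqref{eq:cross} by a multiple of $\rho^{-1}M_j+2^{l-j}M_l$.

In all cases the cross terms decay geometrically in $j-l$. So $\Theta:=\sum\theta_j$ satisfies $\int g\Theta^2\le C\int g\Theta$. Since $\Theta\le\min\{\Theta,2C\}+\Theta^2/(2C)$ and $\int\Theta\ls t$, we obtain
\[
\sum_jM_j=\int g\Theta\le2\int g\min\{\Theta,2C\}\ls t\,g^{**}(t).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:main}}

By \eqref{eq:model} and \eqref{eq:HLP}, it suffices to construct stacks satisfying \eqref{eq:D} and \eqref{eq:top}; they can then be translated far apart. We may assume $f\ne0$ and $h\ne0$.

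\subsection{The levels}
Call $i\in\Z$ a \emph{level} if $f^*(2^i)>0$ and $\lfloor\log_2f^*(2^{i+1})\rfloor<\lfloor\log_2f^*(2^i)\rfloor$, where $\log_20=-\infty$. Put $t_i:=2^i$ and $H_i:=f^*(t_i)$. Then $\mu(H_i)\le t_i\le|\{|f|\ge H_i\}|$, and each interval $[2^l,2^{l+1})$ contains at most one $H_i$.

If $f^*(t)>0$, the first level $i\ge\lfloor\log_2t\rfloor$ has $2t_i>t$ and $2H_i\ge f^*(t)$. We shall define
\begin{equation}\label{eq:Ti}
T_i:=2H_i\sum_{E\in\cE_i}\pi_{i,E}\,\varphi_E ,
\end{equation}
where $\pi_i$ is a probability vector and $|\bigcap_{E\in\cE_i}E|\ge2t_i$. This ensures \eqref{eq:top}. We also note that, for every constant $c\ge1$,
\begin{equation}\label{eq:overlap}
\text{the intervals }[t_i/c,\ c\,\mu(H_i/c)]\text{ have bounded overlap}.
\end{equation}
Indeed, let $t$ lie in such an interval and put $t':=t/(2c)$. Either $t'<t_i\le ct$, or $t_i\le t'$ and $f^*(t')\le H_i<cf^*(t')$. Each case occurs for boundedly many $i$.

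Put
\[
\cN_i(v):=\sup_{|U|\le t_i}\int_U\min\{|v|,H_i\},\qquad G_i:=\aco\{w:\ \omega_K(f;w)_{\cN_i}\le\varepsilon H_it_i\}.
\]
By Lemma \ref{L:diff}\,(ii) we can fix $\varepsilon=\varepsilon(n,K)>0$ so that $\omega_N(f;y)_{\cN_i}\le H_it_i/4$ on $G_i$. As translation is continuous in measure on $S_0$, the set $G_i$ is a neighbourhood of $0$. Let $\Lambda=\Lambda(n,K)\ge2$ be a large constant, fixed in Section \ref{ss:choice}. Call the level $i$ \emph{thin} if $|G_i|\le\Lambda t_i$, and \emph{thick} otherwise.

\subsection{Thin levels}\label{ss:thin}
For a thin level let $\cE_i$ consist of one ellipsoid $E_i\supset G_i$ with $2t_i\le|E_i|\ls t_i$. Fix $1\le k\le K$ and $h$, and put $\lambda_i:=\lambda(h,E_i)$. Since $\lambda_ih\notin G_i$,
\begin{equation}\label{eq:thinw}
\omega_k(f;\lambda_ih)_{\cN_i}\gs H_it_i .
\end{equation}
By Lemma \ref{L:diff}\,(i) and \eqref{eq:supOm}, $H_i[h]^k_{E_i}\ls\Omega_k(h,t_i)$. This is $\ls\Omega_k(h,t)$ if $|E_i|>t$.

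By \eqref{eq:thinw} and Lemma \ref{L:diff}\,(iii), for a set of $s\in(0,K+1)$ of measure at least $1/(2K)$ there is a set $U$ with $|U|\le t_i$ such that
\[
\psi:=\chi_U,\qquad\gamma:=\min\{|\Delta^k_{\lambda_ish}f|,H_i\}
\]
satisfy $\int\psi\gamma\approx H_it_i$. For fixed $s$, apply Lemma \ref{L:sum}\,(b), with $y=sh$, $a=H_i$ and $V=t_i$, to finite sets of thin levels with $t_i\le t$ for which this happens. Integration in $s$ gives
\[
\sum_{i\ \text{thin},\ t_i\le t}H_it_i[h]_{E_i}^k\ls t\,\Omega_k(h,t).
\]
So the thin levels satisfy \eqref{eq:D} for $k\ge1$.

\subsection{A thick level}
We fix a thick level and mostly omit its index. Let $u:=f\min\{1,H/|f|\}$. Then $|u|\le H$, and $u=f$ outside a set of measure at most $t_i$. Choose a body $B_0\subset G_i$ with $|B_0|=\Lambda t_i$. All constants in this subsection are independent of $\Lambda$, provided that $\Lambda$ is large.

Take $U\subset\{|f|\ge H\}$ with $|U|=t_i$. By Fubini's theorem, for some $x\in U$ the mean of $\min\{|\Delta_y^Nf(x)|,H\}$ over $y\in B_0$ is at most $H/4$. So $|\Delta_y^Nf(x)|\le H/2$ on at least half of $B_0$. For these $y$ we have $|f(x+ly)|\ge2^{-N-1}H$ with some $1\le l\le N$. With \eqref{eq:mono}, this gives
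\begin{equation}\label{eq:start}
\cA_{B_0}(u)\ge c_0H .
\end{equation}

Let $c_1\in(0,c_0)$ be a small constant, fixed below. Call a body $B\supset B_0$ \emph{admissible} if $\cA_B(u)>c_1H$. For such a body,
\begin{equation}\label{eq:adm}
|(z+B)\cap\{|f|>c_1H/2\}|\ge c_1|B|/2\quad\text{for some }z\in\R^n .
\end{equation}
Hence $|B|\le V^+:=2\mu(c_1H/2)/c_1$, and all admissible bodies lie in one ball. By compactness we can assign to each admissible $B$ an ellipsoid $E(B)$ with $B\subset E(B)\subset2\sqrt n\,B$, so that the set $\cE=\cE_i$ of all these ellipsoids is finite.

For $2\le k\le K$ define
\[
L_{k,h,t}(B):=[h]_B^k\,\frac{|B|}t\,\chi_{\{|B|\le t\}},\qquad U_{k,h,t}(B):=[h]_B^k\,\chi_{\{|B|>t\}},
\]
and let $U_{1,h,t}(B):=[h]_B\min\{1,|B|/t\}$. Let $\cP=\cP_i$ be the set of probability vectors $\pi$ on $\cE$ such that
\begin{equation}\label{eq:P}
H\sum_E\pi_E\,U_{k,h,t}(E)\le C_1\Omega_k(h,t)\quad\text{for all }1\le k\le K,\ h,\ t .
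\end{equation}
This set is convex and compact. The constant $C_1$ is provided by the next lemma.

\begin{lemma}\label{L:alt}
There are constants $c_1,C_1,C_2,c_*>0$ such that the following holds for all large $\Lambda$. Let finitely many triples $\zeta=(k,h,t)$, with $2\le k\le K$ and $h\ne0$, carry weights $\nu_\zeta\ge0$. Put $L_\nu:=\sum_\zeta\nu_\zeta L_\zeta$, and let $W>0$. Then at least one of the following statements is true.

{\rm(A)} Some $\pi\in\cP$ satisfies $\sum_E\pi_EL_\nu(E)\le C_2W$.

{\rm(B)} There are finitely many numbers $a_j>0$ and bodies $B_j,\wB_j$, $j\ge1$, such that, with $V_j:=|B_j|$,
\begin{gather}
|B_0|\le V_j\le V^+,\quad V_{j+1}\ge q_0V_j,\quad V_j\ls|\wB_j|,\quad\sum_ja_j\gs H,\label{B1}\\
H\max\{|B_0|/V_j,\ V_j/V^+\}^{1/8}\ls a_j\ls H .\label{B2}
\end{gather}
For $l<j$, $\rho=V_j/V_l$ and any $v=\Delta_y^ku$ with $k\le K$,
\begin{equation}\label{B3}
a_j\ls\rho^{1/8}a_l,\qquad\cA_{\wB_l}(v)\ls\cA_{\wB_j}(v)+\rho^{1/8}a_j .
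\end{equation}
Finally, for each $j$,
\begin{equation}\label{B4}
\sum_{\zeta\in\mathcal Z_j}\nu_\zeta L_\zeta(B_j)\gs W,
\end{equation}
where $\mathcal Z_j$ consists of the given triples with $\omega_k(u;\lambda(h,B_j)h)_{\wB_j}>c_*a_j$.
\end{lemma}

\begin{proof}
\emph{Step 1. The construction.} Let $M\in\mathbb N$ and $\tau:=c_2H/M$, where $c_2>0$ is a small constant. We enlarge a body $B$, starting from $B_0$, and record some of its values as \emph{marks} $B^1,B^2,\dots$. Let $m$ be the current number of marks. We stop with \emph{success} when $m=M$, and with \emph{failure} when $B$ is not admissible. Otherwise we use the first of the following rules that applies.
\begin{itemize}
\item[(R1)] If there are $w\notin2B$ and $1\le\ell\le m$ with $\omega_K(f;w)_{B^\ell}\le\tau(m-\ell+1)$, replace $B$ by $\aco(B\cup\{w\})$, and give $w$ the label $\ell$.
\item[(R2)] If $L_\nu(B)\ge W$, replace $B$ by $\aco(B\cup\{w\})$, where $w$ is defined below.
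\item[(R3)] Record $B^{m+1}:=B$.
\end{itemize}

To define $w$ in (R2), give the point $y_\zeta:=3h/\|h\|_B$ the weight $\nu_\zeta L_\zeta(B)$. Boundedly many translates of $\frac14B$ cover $3B$, so the points in one of them have total weight $W'\gs W$. Consider the subfamilies of these points with weight greater than $\frac n{n+1}W'$. By Helly's theorem their convex hulls have a common point $w$ (Rado's centrepoint). It satisfies $\|w\|_B\ge5/2$. By Lemma \ref{L:diff}\,(ii), for \emph{every} body $Q$,
\begin{equation}\label{eq:centre}
\text{the triples with }\omega_K(u;y_\zeta)_Q\gs\omega_N(u;w)_Q\text{ have weight at least }\frac{W'}{n+1}.
\end{equation}
By \eqref{eq:grow} and the bound $V^+$, the construction terminates.

\smallskip
\emph{Step 2. Success for every $M$ implies {\rm(A)}.} When $B^j$ was recorded, (R1) did not apply. So, with $\lambda:=\lambda(h,B^j)$,
\begin{equation}\label{eq:noR1}
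\omega_K(f;\lambda h)_{B^\ell}>\tau(j-\ell),\qquad\ell<j .
\end{equation}
By Lemma \ref{L:diff}\,(i) and \eqref{eq:supOm},
\begin{equation}\label{W1}
\tau(j-\ell)\,[h]_{B^j}^k\ls\Omega_k(h,|B^\ell|),\qquad1\le k\le K .
\end{equation}
We also have
\begin{equation}\label{W2}
\tau(j-\ell)\,|B^\ell|\,[h]_{B^\ell}\ls|B^j|\,\Omega_1(h,|B^j|).
\end{equation}
To see this, let $0\le s\le1$ and write $s\lambda=l_0+s'$ with $l_0\in\Z$ and $0\le s'<1$. Then
\[
|\Delta_{s\lambda h}f|\le\sum_{0\le l<l_0}|\Delta_hf(\cdot+lh)|+|\Delta_{s'h}f(\cdot+l_0h)|.
\]
The sets $z+B^\ell+lh$, $0\le l<l_0$, lie in $z+4B^j$ and have overlap at most $1+2/\|h\|_{B^\ell}\ls1/[h]_{B^\ell}$. Integrating over $z+B^\ell$, and using \eqref{eq:supOm} and \eqref{eq:noR1}, we get \eqref{W2}.

Apply Lemma \ref{L:reg} three times, each time to the indices retained before. Use the norms $x\mapsto|B^j||x|$ on $\R$, then the norms $\sigma_{B^j}$, and then the norms $\|\cdot\|_{B^j}$ in reversed order. This yields a set $R$ with $\#R\gs M$. For fixed $h$, the indices with $\|h\|_{B^j}\ge1$ form an initial interval. Treating this interval and its complement separately, we obtain
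\begin{align*}
\sum_{j\in R,\ j\ge a}[h]^k_{B^j}&\ls\max_{j\ge a}\,(j-a+1)[h]^k_{B^j},\\
\sum_{j\in R,\ j\le b}|B^j|[h]_{B^j}&\ls\max_{j\le b}\,(b-j+1)|B^j|[h]_{B^j}.
\end{align*}
Let $b$ be the number of marks with $|B^j|\le t$, and let $a=b+1$. By \eqref{W1} and \eqref{W2},
\[
\tau\sum_{j\in R}U_{k,h,t}(B^j)\ls\Omega_k(h,t)+\tau\quad\text{for all }k,h,t .
\]
Also $L_\nu(B^j)<W$, since (R2) did not apply.

With $C=(2\sqrt n)^n$ we have $U_{k,h,t}(E(B))\le U_{k,h,t/C}(B)$ and $L_\zeta(E(B))\le CL_\zeta(B)$. Let $\pi^M$ be the distribution of $E(B^j)$ when $j$ is uniform in $R$. For suitable $C_1,C_2$, it satisfies the inequality in (A), and it satisfies \eqref{eq:P} up to an error $\ls H/M$. Any limit point of $(\pi^M)$ gives (A).

\smallskip
\emph{Step 3. Failure: a second chain of bodies.} Suppose that the construction fails for some $M$. For each mark $B^j$, let $\Pi_j$ be the set $\aco$ of the vectors added by (R1) while $m\le j$. Its non-zero vertices are, up to sign, among these vectors, and inherit their labels. Let $\mathcal Q$ be given by Lemma \ref{L:sel}; it is empty if there are no marks. By (R1) and the bounded overlap,
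\begin{equation}\label{eq:price}
\sum_{(w,j)\in\mathcal Q}\omega_K(f;w)_{B^{\ell(w,j)}}\le\tau\sum_{(w,j)\in\mathcal Q}(j-\ell(w,j)+1)\ls c_2H .
\end{equation}

We now go through the same run again, keeping a list $\mathbf w$, initially empty, and the body $\wB:=B_0+Z_{\mathbf w}$. At a step (R1) we do nothing. At a step (R2) we append its vector. Just after the mark $B^\ell$ is recorded, we go through the pairs $(w,j)\in\mathcal Q$ with $\ell(w,j)=\ell$, and append each $w$ which is not yet in $2\wB$. By Lemma \ref{L:sel}, $B\subset C\wB$ at all times.

Define the \emph{cost} of an appended vector $w$ as $\omega_N(u;w)_{\wB}$, where $\wB$ is taken just before $w$ is appended. Recall that $u=f$ off a set of measure $t_i$. By \eqref{eq:mono}, a vector from $\mathcal Q$ with label $\ell$ has cost
\[
\ls\omega_K(f;w)_{B^\ell}+Ht_i/|\wB| .
\]
Each such vector multiplies $|\wB|$ by at least $q_0$. By \eqref{eq:price}, their total cost is $\ls(c_2+1/\Lambda)H$.

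Let $a_1,\dots,a_J$ be the costs of the vectors from (R2), and let $B_j,\wB_j$ be the values of $B,\wB$ just before these steps. At the end of the run, $\cA_{\wB}(u)\ls\cA_B(u)\le c_1H$. So \eqref{eq:start} and Lemma \ref{L:trans} give
\[
c_0H\ls(c_1+c_2+1/\Lambda)H+\sum_ja_j ,
\]
with a constant independent of $c_1,c_2,\Lambda$. We fix $c_1,c_2$ so small that, for large $\Lambda$, we have $\sum_ja_j\gs H$ and the vectors from $\mathcal Q$ have total cost at most $H$.

\smallskip
\emph{Step 4. Failure implies {\rm(B)}.} For $1\le j\le J$ let $e_j\ge a_j$ be the total cost of the $j$-th vector from (R2) and of the vectors that follow it before the next step (R2). Put $V_j:=|B_j|$, and add the terms $e_0=e_{J+1}:=H$, $V_0:=|B_0|$ and $V_{J+1}:=V^+$. Let
\[
\bar e_j:=\sum_{l=0}^{J+1}e_l\min\{V_l/V_j,\ V_j/V_l\}^{1/8}.
\]
Since $V_1,\dots,V_J$ grow geometrically, $\sum_{j=1}^J\bar e_j\le C_3\sum_{j=1}^Ja_j$. We retain, and renumber, the indices with $\bar e_j\le2C_3a_j$. They carry at least half of $\sum_ja_j$.

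Now \eqref{B1}, \eqref{B2} and the first part of \eqref{B3} are immediate. The second part of \eqref{B3} follows from Lemma \ref{L:trans}. Indeed, $\omega_N(v;w)_Q\le2^K\omega_N(u;w)_Q$, and the total cost between $\wB_l$ and $\wB_j$ is at most $\rho^{1/8}\bar e_j$. Finally, \eqref{B4} follows from \eqref{eq:centre} with $Q=\wB_j$, because $y_\zeta$ lies on the segment from $0$ to $\lambda(h,B_j)h$.
\end{proof}

For $\nu=0$ alternative (B) is impossible. Hence $\cP_i\ne\emptyset$.

\subsection{Choice of the stacks}\label{ss:choice}
We claim that there are $\pi_i\in\cP_i$ such that
\begin{equation}\label{eq:goal}
\sum_{i\ \text{thick}}H_i\sum_E\pi_{i,E}\,L_{k,h,t}(E)\le C\,\Omega_k(h,t)\quad\text{for all }2\le k\le K,\ h,\ t .
\end{equation}
By the compactness of $\prod_i\cP_i$, it suffices to treat finitely many levels and finitely many triples $\zeta=(k,h,t)$ with $\Omega_\zeta:=\Omega_k(h,t)<\infty$. By the separation theorem, it then suffices to prove, for all weights $\nu_\zeta\ge0$, that
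\begin{equation}\label{eq:dual}
\sum_iH_im_i\ls\sum_\zeta\nu_\zeta\Omega_\zeta,\qquad m_i:=\min_{\pi\in\cP_i}\sum_E\pi_EL_\nu(E).
\end{equation}
Discard the levels with $m_i=0$. To the others apply Lemma \ref{L:alt} with $W=m_i/(2C_2)$. Alternative (A) is false, so (B) provides $a_{ij},B_{ij},\wB_{ij},V_{ij}$ and $\mathcal Z_{ij}$. By \eqref{B1} and \eqref{B4},
\[
\sum_iH_im_i\ls\sum_\zeta\nu_\zeta\sum_{(i,j):\ \zeta\in\mathcal Z_{ij}}a_{ij}L_\zeta(B_{ij}).
\]
Fix $\zeta=(k,h,t)$ and put $\lambda_{ij}:=\lambda(h,B_{ij})$. It remains to show that
\begin{equation}\label{eq:last}
\sum_{(i,j):\ \zeta\in\mathcal Z_{ij},\ V_{ij}\le t}a_{ij}V_{ij}\lambda_{ij}^{-k}\ls t\,\Omega_k(h,t).
\end{equation}
By \eqref{eq:overlap}, the levels split into boundedly many classes, in each of which the intervals $[t_i,q_0V_i^+]$ are disjoint. We consider one class and order its pairs by increasing $V_{ij}$.

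By Lemma \ref{L:diff}\,(iii), each pair in \eqref{eq:last} satisfies
\[
\beta_{ij}:=\cA_{\wB_{ij}}(v_{ij})>c'a_{ij},\qquad v_{ij}:=\Delta^k_{\lambda_{ij}sh}u_i ,
\]
for a set of $s\in(0,K+1)$ of measure at least $1/(2K)$. Fix $s$ and consider the pairs for which this holds. Choose $z_{ij}$ so that the mean of $|v_{ij}|$ over $z_{ij}+\wB_{ij}$ is at least $\beta_{ij}/2$. Put
\[
\psi_{ij}:=c''\frac{V_{ij}}{|\wB_{ij}|}\,\chi_{z_{ij}+\wB_{ij}},\qquad
\gamma_{ij}:=\frac{c'a_{ij}}{\beta_{ij}}\,|v_{ij}|\,\chi_{\{v_{ij}=\Delta^k_{\lambda_{ij}sh}f\}},
\]
where $c''\le1$ is a constant so small that $\psi_{ij}\le1$. The set removed in the definition of $\gamma_{ij}$ has measure at most $(K+1)t_i$, and $|v_{ij}|\le2^KH_i$. Therefore
\[
\tfrac12c'c''a_{ij}V_{ij}-CH_it_i\le\int\psi_{ij}\gamma_{ij}\le c'c''a_{ij}V_{ij}.
\]
By \eqref{B2}, $a_{ij}V_{ij}\gs\Lambda H_it_i$. We now fix $\Lambda$ so large that \eqref{eq:s0} follows.

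Let us check condition (a) of Lemma \ref{L:sum}. For two pairs of the same level it follows from \eqref{B3}, since $\int\psi_{il}\,\gamma_{ij}(\cdot+z)\le V_{il}\,\cA_{\wB_{il}}(\gamma_{ij})$. Now let $i<i'$ and $\rho=V_{i'j}/V_{il}$. Then $\rho\ge V_i^+/V_{il}$ and $\rho\ge V_{i'j}/(\Lambda t_{i'})$. So \eqref{B2} gives
\[
a_{i'j}\ls H_{i'}\le H_i\ls\rho^{1/8}a_{il},\qquad\gamma_{i'j}\ls H_{i'}\ls\rho^{1/8}a_{i'j},
\]
and (a) holds again. Applying Lemma \ref{L:sum} with $y=sh$ and integrating in $s$, we obtain \eqref{eq:last}. This proves \eqref{eq:dual} and \eqref{eq:goal}.

\subsection{End of the proof}
Define the stacks by \eqref{eq:Ti}. By Section \ref{ss:thin}, \eqref{eq:P} and \eqref{eq:goal}, estimate \eqref{eq:D} holds for $k\ge2$.

Let $k=1$. By \eqref{eq:P}, each single thick level contributes $\ls\Omega_1(h,t)$ to both terms of $D_1(h,t)$. It remains to sum the first term over the thick levels. For $\tau>0$ let
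\[
\partial_\tau:=\{x:\ |f(x)|>\tau\ge|f(x+h)|\}.
\]
Since $\mu(\tau)<\infty$, almost every $x$ with $|f(x)|>\tau$ has $x+lh\in\partial_\tau$ for some integer $l\ge0$. A translate of $B$ contains at most $1+2/\|h\|_B$ points of a progression with step $h$. So \eqref{eq:adm} gives
\begin{equation}\label{eq:coarea}
|E|\,[h]_E\ls|\partial_\tau|\quad\text{for }E\in\cE_i,\ 0<\tau\le c_1H_i/2 .
\end{equation}
Integrate this over the intervals $(c_1H_i/4,c_1H_i/2)$, which have bounded overlap. It follows that the levels with $c_1H_i/4\ge f^*(t)$ together contribute
\[
\ls\frac1t\int_{f^*(t)}^\infty|\partial_\tau|\,d\tau\le\frac1t\int_{\{|f|>f^*(t)\}}|\Delta_hf|\ls\Omega_1(h,t).
\]
Any other level contributing to the first term has $t_i\le t$, and hence $f^*(t)\le H_i<4f^*(t)/c_1$. There are boundedly many such levels.

Finally, let $k=0$. For thin and thick levels alike, $|E|\ls\mu(\tau)$ when $E\in\cE_i$ and $\tau\le c_1H_i/2$. Using this in place of \eqref{eq:coarea}, we bound the first term of $D_0(h,t)$ by a multiple of $t^{-1}\int_{f^*(t)}^\infty\mu+f^*(t)=f^{**}(t)$. If some $E\in\cE_i$ has $|E|>t$, then $H_i\ls f^*(t/C)\ls f^{**}(t)$. This bounds the second term and completes the proof. \qed

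\section{Proofs of Theorem \ref{T:seq} and Corollary \ref{C:red}}

\begin{proof}[Proof of Theorem \ref{T:seq}]
(i) Take the stacks just constructed, and let $a_m$ be the sum of all $a_{i,E}$ with $2^{m-1}<|E|\le2^m$. By \eqref{eq:overlap} this sum is finite. The bound for $f^*$ follows from \eqref{eq:top}.

If $a_m=0$, choose any $E_m$ of volume $2^m$. Otherwise let $E$ be one of the ellipsoids in this sum, chosen at random with probabilities $a_{i,E}/a_m$, and put
\[
Q:=\aco\{w:\ \mathbb P(w\notin E)\le1/(2n+2)\}.
\]
By Carath\'eodory's theorem, each point of $Q$ lies in $E$ with probability at least $1/2$. So $|Q|\le2^{m+1}$, and $Q\subset CE_m$ for some ellipsoid $E_m$ of volume $2^m$. Since $2Ch/\|h\|_{E_m}\notin Q$, we have $\|h\|_E\gs\|h\|_{E_m}$ with probability at least $1/(2n+2)$. Hence $[h]_{E_m}^k\ls\mathbb E\,[h]_E^k$.

By \eqref{eq:D}, the numbers $x_m:=a_m[h]^k_{E_m}$ therefore satisfy $\sum_{2^m\le t}2^mx_m\ls t\,\Omega_k(h,t)$ for all $t$. In particular, $x_m\ls\Omega_k(h,2^m)$. So $v:=\sum_mx_m\chi_{(2^{m-1},2^m)}$ satisfies
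\[
v^{**}(t)\le\frac1t\sum_{2^m\le t}2^mx_m+\sup_{2^m>t}x_m\ls\Omega_k(h,t),
\]
and (i) follows from \eqref{eq:HLP}.

(ii) Here constants may depend on $p_0$. By \eqref{eq:bump}, the subadditivity of $v\mapsto v^{**}$ and Hardy's inequality, any ellipsoids with $|E_m|\approx2^m$ satisfy
\begin{equation}\label{eq:Lp}
\omega_k\Big(\sum_ma_m\varphi_{E_m};h\Big)_p\ls\Big\|\sum_ma_m[h]^k_{E_m}\chi_{(0,2^m)}\Big\|_p\ls S_{k,p}(h).
\end{equation}
However, the $E_m$ need not be nested, so this sum may be too small. We modify them.

Let $A_m:=\sum_{l\ge m}a_l$. For each $\nu\in\Z$ for which $\{m:2^\nu\le A_m<2^{\nu+1}\}$ is non-empty, let $m_\nu$ be its maximum, and put $J_\nu:=\{m\ge m_\nu:A_m\ge2^{\nu-1}\}$. Then $\sum_{J_\nu}a_m\ge2^{\nu-1}$, and each $m$ lies in at most two sets $J_\nu$. Let $J'_\nu$ consist of the $2^{1/(2p_0)}$-regular indices of $(a_m)_{m\in J_\nu}$. By \eqref{eq:thin}, $\sum_{J'_\nu}a_m\gs2^\nu$.

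Starting from the largest index, choose nested bodies $B_m$, $m\in J'_\nu$, with
\[
|B_m|=2^m,\qquad B_m\supset\bigcap\{E_l:\ l\in J_\nu',\ l\ge m\}.
\]
This is possible because the intersection has volume at most $2^m$ and lies in the body chosen before. Then $[h]_{B_m}\le\max_{l\ge m}[h]_{E_l}$. With all indices in $J'_\nu$, regularity gives
\[
\sum_ma_m^p2^m[h]_{B_m}^{kp}\le\sum_l[h]_{E_l}^{kp}\sum_{m\le l}a_m^p2^m\ls\sum_la_l^p2^l[h]_{E_l}^{kp}.
\]
Take ellipsoids with $B_m\subset E_m'\subset\sqrt nB_m$. For a suitable $C$, the stack $T_\nu:=C\sum_{J'_\nu}a_m\varphi_{E'_m}$ is at least $2^{\nu+1}$ on a set of measure at least $2^{m_\nu}$. So the model function formed from the $T_\nu$ has the required rearrangement. Its moduli are estimated by applying \eqref{eq:Lp} to each stack and summing the $p$-th powers.

(iii) The points $\pm e_j/\|e_j\|_{E_m}$ lie in $E_m$, so $\prod_j\|e_j\|_{E_m}^{-1}\ls2^m$. Hence there are $\delta_{m,j}\gs1/\|e_j\|_{E_m}$ with product $2^m$, and $\min\{1,\tau/\delta_{m,j}\}\ls[\tau e_j]_{E_m}$. Conversely, given the $\delta_{m,j}$, use the axis-parallel ellipsoid of volume $2^m$ whose semiaxes are proportional to them.
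\end{proof}

\begin{proof}[Proof of Corollary \ref{C:red}]
Necessity follows from Theorem \ref{T:seq}\,(ii). For sufficiency, apply the discrete inequality to the finite truncations of the profile from Theorem \ref{T:seq}\,(i), and use the Fatou property of $\overline Y$.
\end{proof}

\section{Proofs of Optimality and Sharpness}

In this section $K=1$.

\begin{proof}[Proof of Theorem \ref{T:sv}]
Constants may depend on $p,r$ and the $b_j$. Put $\langle S\rangle:=(\int_0^\infty S(y)^ry^{r-1}dy)^{1/r}$. The substitution $\tau=\delta_j(y)$ shows that the $j$-th seminorm in $\|f\|_{\mathbf B}$ is a constant multiple of $\langle\omega_1(f;\delta_j(\cdot)e_j)_p\rangle$. The same substitution gives the last sentence of the theorem.

The inverse of $\delta_j$ is slowly varying. So, for some $c\le1$ and all $l\ge0$, we have $2^l\delta_j(y)\le\delta_j(c2^{-l/(2p)}y)$. The same then holds for $t(\cdot)$. Consequently, for non-decreasing $S\ge0$,
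\begin{equation}\label{eq:dil}
\Big\langle\sum_{l\ge0}2^{-l/p}S(2^l\phi(\cdot))\Big\rangle\ls\langle S\circ\phi\rangle,\qquad\phi\in\{\delta_1,\dots,\delta_n,t\}.
\end{equation}

Let $f\in\mathbf B$. Take $a_m,\delta_{m,j}$ from Theorem \ref{T:seq}, and put $S(x):=(\sum_{2^m\le x}a_m^p2^m)^{1/p}$. If $2^m\le t(y)$, then $\delta_{m,j}\le\delta_j(y)$ for some $j$. Hence
\[
S(t(y))\ls\sum_j\omega_1(f;\delta_j(y)e_j)_p .
\]
By Hardy's inequality,
\[
\|f^*\|_{p;(0,x)}\ls S(x)+x^{1/p}\sum_{2^m>x}a_m\ls\sum_{l\ge0}2^{-l/p}S(2^lx).
\]
With \eqref{eq:dil}, this proves $\mathbf B\hookrightarrow Z$.

Now let $g\in Z$. Put $a_m:=g^*(2^{m-1})$ and $\delta_{m,j}:=\delta_j(y_m)$, where $t(y_m)=2^m$. Let $E_m$ be the corresponding axis-parallel ellipsoids, and let $F:=\sum_ma_m\varphi_{E_m}$. Then $F^*\ge g^*$ and $S(x)\ls\|g^*\|_{p;(0,x)}$. By \eqref{eq:Lp}, $\|F\|_p\ls\|g\|_p$ and
\[
\omega_1(F;\tau e_j)_p\ls\sum_{l\ge0}2^{-l}S_j(2^l\tau),\qquad S_j(\tau):=\Big(\sum_{\delta_{m,j}\le\tau}a_m^p2^m\Big)^{1/p}.
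\]
Since $S_j\circ\delta_j=S\circ t$, estimate \eqref{eq:dil} gives $\|F\|_{\mathbf B}\ls\|g\|_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lim}]
Constants may depend on $n,p,\eta$. Write $|f|_j$ for the $j$-th bracket in \eqref{eq:lim}. Choose powers of two $1=L_0\le L_1\le\dots\le L_n$ with $L_j\approx1/(1-s_j)$, and put $A_0:=\prod_i(L_i/L_{i-1})^{\max\{\Gamma_i,0\}}$. We must show that $A\approx A_0$.

\smallskip
\emph{A discrete inequality.} Write each $m\in\Z$ as $m=\sum_{i=1}^{n+1}m_iL_{i-1}$, with $0\le m_i<L_i/L_{i-1}$ for $i\le n$. For a sequence on $\Z$, let $\|\cdot\|_{(j)}$ be its $\ell_p$-norm in $m_1,\dots,m_j$, followed by the $\ell_{r_j}$-norm in the other digits. Thus the $\ell_p$-norm is taken over blocks of length $L_j$. For non-negative sequences $v_j$ we have
\begin{equation}\label{eq:Hold}
\Big\|\prod_jv_j^{\alpha_j}\Big\|_{\ell_r}\le A_0\prod_j\|v_j\|_{(j)}^{\alpha_j}.
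\end{equation}
Indeed, H\"older's inequality bounds the mixed norm of the product with exponent $(1/r-\Gamma_i)^{-1}$ in $m_i$, $i\le n$, and exponent $r$ in $m_{n+1}$. Changing the exponent in $m_i$ to $r$ costs the $i$-th factor of $A_0$. Equality holds in \eqref{eq:Hold} if all $v_j=\chi_\Sigma$, where
\[
\Sigma:=\{m:\ m_{n+1}=0,\text{ and }m_i=0\text{ whenever }\Gamma_i\le0\}.
\]

\emph{The upper bound.} Let $f\ne0$ have all $|f|_j$ finite. Take $a_m,\delta_{m,j}$ from Theorem \ref{T:seq}, and put $z_m:=a_m2^{m/q}$. By Hardy's inequality, the left-hand side of \eqref{eq:lim} is $\ls\|z\|_{\ell_r}$. For $l\in\Z$ put
\[
Y_j(l):=\Big(\sum_{m:\ 2^l\le\delta_{m,j}<2^{l+1}}a_m^p\,2^m\,\delta_{m,j}^{-s_jp}\Big)^{1/p}.
\]
If $I$ is a block of length $L_j$ and $\log_2\tau$ lies in the preceding block, then $\tau^{-s_j}\omega_1(f;\tau e_j)_p\gs\|Y_j\|_{\ell_p(I)}$. Hence $\|Y_j\|_{(j)}\ls|f|_j$.

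We balance the directions as in \cite{PL08}. For $x\in\R$ let
\[
\overline Y_j(x):=\sum_l2^{-\eta|x-l|/2}Y_j(l),\qquad\Psi_j(x):=s_jx+\log_2\overline Y_j(x).
\]
Each $\Psi_j$ is increasing and bi-Lipschitz. So the conditions $\Psi_1(x_1)=\dots=\Psi_n(x_n)$ and $\sum_jx_j=m$ define bi-Lipschitz functions $x_j(m)$. Shifts are uniformly bounded in $\|\cdot\|_{(j)}$. Therefore $v_j(m):=\overline Y_j(x_j(m))$ satisfies $\|v_j\|_{(j)}\ls\|Y_j\|_{(j)}$.

For each $m$ there is $j$ with $\log_2\delta_{m,j}\le x_j(m)$. Consequently,
\[
a_m2^{m/p}\ls2^{\Psi_j(x_j(m))}=\prod_i2^{\alpha_i\Psi_i(x_i(m))}=2^{ms/n}\prod_iv_i(m)^{\alpha_i}.
\]
Thus $z\ls\prod_iv_i^{\alpha_i}$, and \eqref{eq:Hold} gives $A\ls A_0$.

\smallskip
\emph{The lower bound.} Take $z:=\chi_\Sigma$, $a_m:=2^{-m/q}z_m$ and $\delta_{m,j}:=2^{m\alpha_j}$. Let $F:=\sum_ma_m\varphi_{E_m}$, with the corresponding axis-parallel ellipsoids. For $f=F$, the left-hand side of \eqref{eq:lim} is $\gs\|z\|_{\ell_r}$. By \eqref{eq:Lp},
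\[
\tau^{-s_j}\omega_1(F;\tau e_j)_p\ls\Big(\sum_mz_m^p\,2^{-p\eta(1-s_j)|m\alpha_j-\log_2\tau|}\Big)^{1/p}.
\]
The weight decays geometrically from one block of length $L_j$ to the next, so $|F|_j\ls\|z\|_{(j)}$. The case of equality in \eqref{eq:Hold} now gives $A\gs A_0$.
\end{proof}

\end{document}
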